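\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\VCG}{\mathrm{VCG}}
\newcommand{\SPA}{\mathrm{SPA}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\Comp}{\mathrm{Comp}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}

\title{The Competition Complexity of Every Matroid Market}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider revenue maximization with $m$ independent regular items and $n$ i.i.d.\ bidders who are additive subject to a matroid constraint. The competition complexity is the number of additional bidders that the VCG mechanism needs to match the optimal revenue from the original bidders. Without the constraint it is known to be $\Theta(A(n,m))$, where $A(n,m)=n\ln(2+m/n)$ for $n\le m$ and $A(n,m)=\sqrt{nm}$ otherwise. With the constraint, Eden et al.\ \cite{EFFTW} showed that it grows by at most the disjoint spanning number of the matroid. The right order was unknown even for unit-demand bidders.

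We determine the competition complexity of every matroid, for every $n$, up to an absolute constant factor. It is $\Theta(a+A(n,m))$, where $a$ is the number of independent sets needed to cover the items. The upper bound can be exponentially smaller than the previous one. For unit-demand bidders the answer is $\Theta(m+\sqrt{nm})$. Thus the theorem of Roughgarden, Talgam-Cohen, and Yan \cite{RTY}, that $m$ additional bidders suffice against deterministic mechanisms, has no analogue independent of $n$ once lotteries are allowed.
\end{abstract}

\section{Introduction}

We study how much competition the VCG mechanism needs in order to raise the optimal revenue when items are substitutes. A traveler needs one hotel room, an advertiser can fill a few slots, and a network operator has no use for a link that closes a cycle. In each case the bidder adds up her item values subject to a matroid constraint. The optimal mechanism for such bidders depends on the prior and may sell lotteries. VCG is deterministic, truthful in dominant strategies, and needs no prior.

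Bulow and Klemperer \cite{BK} proved that, for one regular item, one additional bidder lets VCG match the optimal auction. Roughgarden, Talgam-Cohen, and Yan \cite{RTY} gave the first multi-item version: with unit-demand bidders and $m$ items, $m$ additional bidders suffice against the best \emph{deterministic} dominant-strategy mechanism. Eden, Feldman, Friedler, Talgam-Cohen, and Weinberg \cite{EFFTW} took the unrestricted optimum as the benchmark, and called the required number of bidders the \emph{competition complexity}. For additive bidders it is now known \cite{FFR,BW,DRWX} to be of order
\[
A(n,m)=\begin{cases} n\ln(2+m/n) & \text{if } n\le m,\\ \sqrt{nm} & \text{if } n>m.\end{cases}
\]

Less is known when bidders are constrained. Eden et al.\ showed that a matroid increases the competition complexity by at most its \emph{disjoint spanning number} $\rho$. This is the largest number of disjoint independent sets that all span one item without containing it. The resulting bound $O(\rho+A(n,m))$ leaves two questions. Is $\rho$ the right measure of the constraint? And is the term $A(n,m)$ needed? The additive lower bounds sell bundles, which are of no use to a unit-demand bidder. For such bidders we know of no earlier lower bound that grows with $n$.

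We answer both questions. Our upper bound shares one idea with the work of Cai, Liaw, Mehta, and Zhao \cite{CLMZ} on gains from trade in double auctions. In their setting, recruiting fails on some profiles. They prove an exact comparison nonetheless, by charging the loss on those profiles to a gain on others. VCG has a similar failure: an item loses its price when most bidders already hold substitutes for it. Recruiting $\rho$ bidders rules this out on every profile. We let it happen and pay for it, which takes far fewer bidders.

\subsection{Our results}

Table~\ref{tab} compares our bounds with earlier ones. The \emph{arboricity} $a$ of a matroid is the least number of independent sets that cover the items. We write $\Comp_\M(n)$ for the competition complexity of the matroid $\M$.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|}
\hline
Constraint & Previous Work & This Work\\ \hline
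None (additive) & $\Theta(A)$ \cite{FFR,BW,DRWX} & --\\ \hline
Unit demand & $O(m+\sqrt{nm})$ & $\Theta(m+\sqrt{nm})$\\ \hline
At most $d$ items & $O(m/d+A)$ & $\Theta(m/d+A)$\\ \hline
Forests of a simple planar graph & $O(m+A)$ & $\Theta(A)$\\ \hline
Any matroid & $O(\rho+A)$ & $\Theta(a+A)$\\ \hline
\end{tabular}
\caption{The competition complexity of VCG, with $A=A(n,m)$. The previous bounds in the last four rows combine \cite{EFFTW} and \cite{BW}.}
\label{tab}
\end{table}

\begin{theorem}\label{thm:main}
For every loopless matroid $\M$ on $m\ge2$ items with arboricity $a$, and every $n\ge1$,
\[
\Comp_\M(n)=\Theta\big(a+A(n,m)\big).
\]
The implied constants do not depend on $\M$, $m$, or $n$.
\end{theorem}

\begin{remark}
Let the items be the edges of $t$ triangles that share one edge, and let the independent sets be the forests. Then $m=2t+1$, $\rho=t$, and $a=2$. For constant $n$ the previous bound is linear in $m$, while the truth is $\Theta(\log m)$.
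\end{remark}

The upper bound rests on a comparison that does not mention the optimal mechanism. Let $\SPA_k$ be the expected revenue from selling each item by a separate second-price auction to $k$ \emph{unconstrained} bidders.

\begin{theorem}\label{thm:compare}
There is an absolute constant $K$ such that the following holds for every loopless matroid and all independent regular items. If $k\ge\max\{a,2\}$ and $N\ge Kk$, then the expected revenue of VCG with $N$ constrained bidders is at least $\SPA_k$.
\end{theorem}

Our proof gives $K=2^{79}$, which we have not tried to optimize. The main ingredient of the lower bound is the following.

\begin{theorem}\label{thm:lottery}
There are absolute constants $K_0,\delta>0$ such that $\Comp_\M(n)\ge\delta\sqrt{nm}$ for every loopless matroid on $m\ge2$ items and every $n\ge K_0m$. The items can be i.i.d., and the competing mechanism gives each bidder at most one item.
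\end{theorem}

\begin{remark}
The mechanism in Theorem~\ref{thm:lottery} is truthful in dominant strategies, in expectation over its coins. Its only randomness lies in fair lotteries between two items. So the bound of \cite{RTY} fails as soon as determinism is dropped from the benchmark.
\end{remark}

\subsection{Additional Related Work}

The closest work is \cite{EFFTW}. We reuse its reduction from constrained to additive optimal revenue, and we use the additive upper bounds of Beyhaghi and Weinberg \cite{BW} as a black box.

\paragraph{Recruitment in two-sided markets.}
Babaioff, Goldner, and Gonczarowski \cite{BGG} introduced Bulow--Klemperer questions for double auctions and analyzed them by coupling quantiles. Cai et al.\ \cite{CLMZ} showed that, under stochastic dominance, constantly many recruits on both sides let Trade Reduction match the first best. Neither paper considers revenue or heterogeneous items. We borrow the general idea of weighing a gain against a loss from \cite{CLMZ}, but none of its theorems.

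\paragraph{Recruitment in one-sided markets.}
Recent work treats strongly regular distributions and bundling for additive bidders \cite{BCFLW,Huang}, and identical units \cite{BFL}. Hartline \cite{Hartline} shows that VCG revenue can fall when values rise, even for unit-demand bidders. Our upper bound has to control this effect.

\paragraph{Lower bounds and lotteries.}
Our logarithmic lower bound adapts the sequential mechanism of Feldman, Friedler, and Rubinstein \cite{FFR} to matroids. Derakhshan, Ryu, Weinberg, and Xue \cite{DRWX} obtain $\Omega(\sqrt{nm})$ for additive bidders by exploiting bidders with high values for two items. We exploit the same coincidence with a different distribution and mechanism. That lotteries help with a single unit-demand buyer is well known \cite{Tha,CMS}, and our two-item calculation is a variant of the equal-revenue example of Chawla, Malec, and Sivan \cite{CMS}.

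\section{Preliminaries}

\paragraph{Matroid Markets.}
Let $\M$ be a matroid on $[m]$ with rank function $r$. We assume that it has no loops, since a loop has no value to anyone. Bidder $i$ has a value $v_{ij}\ge0$ for item $j$. Her value for a set is the largest total value of an independent subset. All $v_{ij}$ are independent, and $v_{ij}\sim F_j$.

For $q\in(0,1)$ let $v_j(q)=\sup\{x:\Pr[v_{ij}\ge x]\ge q\}$, so small quantiles correspond to high values. We assume that each $F_j$ is \emph{regular}, meaning that the revenue curve $q\,v_j(q)$ is concave. This includes constant values and the equal-revenue distribution $v(q)=1/q$. The second smallest of $k\ge2$ uniform quantiles has density $k(k-1)q(1-q)^{k-2}$, so
\begin{equation}\label{eq:second}
\E[1/q_{(2)}]=k.
\end{equation}

\begin{fact}[Edmonds \cite{Edm1,Edm2}]\label{fact:edm}
The arboricity is $a=\max_{X\ne\emptyset}\lceil |X|/r(X)\rceil$. In particular, $|X|\le a\,r(X)$ for all $X$. A set $X$ contains $N$ disjoint bases of $X$ if and only if $|X\setminus Y|\ge N(r(X)-r(Y))$ for all $Y\subseteq X$.
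\end{fact}

\paragraph{Mechanisms.}
Let $W_G(S)$ be the largest welfare that a group $G$ of bidders can obtain from the items $S$. We write $W$ when $G$ contains everyone, and $W_{-i}$ when it omits only $i$. VCG chooses an optimal allocation $(S_i)$ and charges bidder $i$ the amount $W_{-i}([m])-W_{-i}([m]\setminus S_i)$. Its revenue equals $W([m])-\sum_i\big(W([m])-W_{-i}([m])\big)$, however ties are broken.

Let $\VCG_N$ be its expected revenue with $N$ bidders. Let $\Rev_n$ be the supremum of the expected revenue of Bayesian incentive compatible, interim individually rational mechanisms with $n$ bidders. Then $\Comp_\M(n)$ is the least integer $c\ge0$ such that $\VCG_{n+c}\ge\Rev_n$ for all regular $F_1,\dots,F_m$. We write $\Rev^{\rm add}_n$ for the optimal revenue from additive bidders with the same item values, and set $\SPA_1=0$.

\begin{theorem}[\cite{BW}, with \cite{BK}]\label{thm:bw}
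For independent regular items, $\SPA_{n+c}\ge\Rev^{\rm add}_n$ whenever $c\ge n(2+\ln(1+m/n))+1$. If $n\ge m$, the same holds whenever $c\ge 9\sqrt{nm}+1$.
\end{theorem}

\paragraph{Equilibrium Prices.}
A \emph{(Walrasian) equilibrium} consists of prices $p_j\ge0$ and disjoint independent sets $T_i$ with two properties. Each $T_i$ is a maximum-weight independent set for the weights $v_{ij}-p_j$, and every unallocated item has price zero. We write $p(S)=\sum_{j\in S}p_j$. Our valuations are gross substitutes, which gives the following.

\begin{fact}[\cite{KC,GS,LLN}]\label{fact:gs}
Every value profile has an equilibrium, and its allocation is optimal. For every group $G$, the set function $W_G$ is submodular.
\end{fact}

The next two statements are proved in Appendix~\ref{app:basic}. The second uses an ordering argument familiar from contention resolution \cite{CVZ}.

\begin{lemma}\label{lem:basic}
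$\Rev_n\le\Rev_n^{\rm add}$ and $\VCG_N\le\SPA_N$.
\end{lemma}

\begin{claim}\label{claim:null}
If $X$ contains each item $j$ independently with probability $x_j$, then $\E[\,|X|-r(X)\,]\le a\sum_jx_j^2$.
\end{claim}

\section{A Constant Factor Suffices to Match Separate Second-Price Auctions}
\label{sec:upper}

In this section we prove Theorem~\ref{thm:compare} and the upper bound of Theorem~\ref{thm:main}.

\subsection{Proof Techniques}

A natural plan is to show that every item has many bidders who can add it to their bundles. This is false when $N$ is small compared with $\rho$. Take the triangles with a common edge, fix $N$, and let $t$ grow. If the outer edges have large and widely spread values, then with high probability every bidder wins both outer edges of some triangle. Nobody can then use the common edge. Its lost revenue must be recovered from other items.

Our accounting resembles that of \cite{CLMZ}. They sort agents into buckets by quantile, and bound a gain and a loss in the same distribution-dependent unit. What remains is a combinatorial question about which agents fall in which buckets.

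In our setting, we fix a target price $\theta_j$ at a quantile that $k$ bidders rarely reach but $N$ bidders reach many times. The unit for item $j$ is the gain $\Gamma_j$ of this target over a second-price auction with $k$ bidders. The loss is the amount by which prices fall short of their targets. There are three steps.
\begin{enumerate}
\item We augment the other side of the market too, in the analysis only, by adding a second copy of every item. The resulting equilibrium prices bound the VCG revenue from below (Lemma~\ref{lem:double}).
\item An item can be far below its target only if every bidder in its top buckets holds substitutes for it. We bound the number of such items (Lemma~\ref{lem:capture}).
\item We show that the resulting expected loss is at most $\sum_j\Gamma_j$ (Lemma~\ref{lem:unit}).
\end{enumerate}

Heavy tails are the main obstacle in the second step. A bidder with an exceptionally high value for one item stops competing for its substitutes. For regular distributions, the probability of exceeding the target by $t$ can decay like $1/t$, which is not integrable. However, an item that is spanned by many bidders is spanned by many \emph{pairs} of bidders, and each pair witnesses a dependency between two random sets. Claim~\ref{claim:null} then replaces $1/t$ by $1/t^2$.

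\subsection{The Doubled Market and the Buckets}

\paragraph{The doubled market.}
Replace each item by two parallel copies with the same values. An independent set contains at most one of the two. Fix an equilibrium $(p,(T_i))$ of this market, and let $\hat p_j$ be the smaller of the two prices of item $j$.

\begin{lemma}\label{lem:double}
Let $G$ contain all but at most one of the bidders with $T_i\neq\emptyset$. Then, in the original market,
\[
W_G([m])-W_G([m]\setminus S)\ge\hat p(S)\qquad\text{for all }S\subseteq[m].
\]
Consequently, the VCG revenue is at least $\sum_j\hat p_j$ on every profile.
\end{lemma}

\paragraph{Captured items.}
Suppose that each pair $(i,j)$ is independently placed in one of three buckets: \emph{hot}, \emph{warm}, or \emph{cold}. It is hot with probability $h_j<1$. Given that it is not hot, it is cold with probability $z_j$. Let $H_i$ be the set of items that are hot for $i$, and let $L_i$ be the set of items that are hot or warm for $i$.

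We say that sets $Y_1,\dots,Y_N\subseteq[m]$ \emph{capture} item $j$ if
\[
j\in\spn(H_i\cup Y_i)\quad\text{for every $i$ with }j\in L_i .
\]

\begin{lemma}\label{lem:capture}
Let $N\ge1536a$. There is a random variable $Z\ge0$, determined by the buckets, with
\[
\E[Z]\le\sum_j\Big(160\,a^2h_j^2+2^{20}z_j^{N/4}\Big),
\]
such that every choice of $Y_1,\dots,Y_N$ captures at most $Z+\frac1{12}\sum_i|Y_i|$ items.
\end{lemma}

The bound holds for all choices at once. We may therefore choose the $Y_i$ after seeing the values.

\paragraph{Comparing the gain and the loss.}
Let $\eps=2^{-25}$, $K=16/\eps^3$, and $\theta_j=v_j(\eps/k)$. Let $V_j$ be the second highest of $k$ draws from $F_j$, and let $\Gamma_j=\theta_j-\E[V_j]$.

At \emph{level} $t>0$, call $(i,j)$ hot if $v_{ij}>\theta_j+t$, cold if $v_{ij}<\theta_j-t$, and warm otherwise. This defines $h_j(t)$, $z_j(t)$, and $Z(t)$.

\begin{lemma}\label{lem:unit}
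If $k\ge\max\{a,2\}$ and $N\ge Kk$, then for every item $j$,
\[
a^2\int_0^\infty h_j(t)^2\,dt\le2\eps^2\,\Gamma_j
\qquad\text{and}\qquad
\int_0^\infty z_j(t)^{N/4}\,dt\le4\eps\,\Gamma_j .
\]
\end{lemma}

These three lemmas are proved in Appendix~\ref{app:upper}.

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Fix a profile. Let $X(t)=\{j:\hat p_j<\theta_j-t\}$, and let
\[
D=\sum_j(\theta_j-\hat p_j)^+=\int_0^\infty|X(t)|\,dt<\infty
\]
be the total shortfall. Fix a level $t$, and let $Y_i$ consist of the items in $X(t)$ of which $T_i$ contains a copy. Then $\sum_i|Y_i|\le2|X(t)|$.

We claim that these sets capture every $j\in X(3t)$. Suppose $j\in L_i$. Then $v_{ij}-\hat p_j>2t$, so the cheaper copy of $j$ has weight more than $2t$ for bidder $i$. Since $T_i$ has maximum weight, this copy is spanned by the elements of $T_i$ of weight more than $2t$. If such an element is a copy of item $l$, then $v_{il}-\hat p_l>2t$. Hence $v_{il}>\theta_l+t$ or $\hat p_l<\theta_l-t$, that is, $l\in H_i\cup Y_i$. This proves the claim.

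Lemma~\ref{lem:capture} now gives $|X(3t)|\le Z(t)+|X(t)|/6$. Integrating over $t$ yields $D/3\le\int Z(t)\,dt+D/6$, so $D\le6\int Z(t)\,dt$. By Lemma~\ref{lem:double}, the VCG revenue is at least $\sum_j\theta_j-6\int Z(t)\,dt$. Finally, by Lemmas~\ref{lem:capture} and~\ref{lem:unit},
\[
6\int_0^\infty\E[Z(t)]\,dt\le6\big(320\eps^2+2^{22}\eps\big)\sum_j\Gamma_j\le\sum_j\Gamma_j .
\]
Therefore $\VCG_N\ge\sum_j(\theta_j-\Gamma_j)=\SPA_k$.
\end{proof}

When $n>m$ we cannot afford to multiply the number of bidders by $K$. Here we use the idle-bidder argument of \cite{RTY,EFFTW}. Those papers have a better constant; we include a short proof from Lemma~\ref{lem:double} in Appendix~\ref{app:upper}.

\begin{lemma}\label{lem:idle}
For every $k\ge2$, $\VCG_{k+2m}\ge\SPA_k$.
\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
By Theorem~\ref{thm:bw} and Lemma~\ref{lem:basic}, there is an integer $1\le c=O(A(n,m))$ such that $\SPA_k\ge\Rev_n$ for all $k\ge n+c$.

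If $n\le m$, apply Theorem~\ref{thm:compare} with $k=\max\{a,n+c\}$. Since $n\le A(n,m)$, the total number of bidders is $Kk=O(a+A(n,m))$. If $n>m$, Lemma~\ref{lem:idle} shows that $c+2m=O(\sqrt{nm})$ additional bidders suffice.
\end{proof}

\section{Lower Bounds for Every Matroid}
\label{sec:lower}

There are three separate reasons why VCG needs additional bidders. In each construction we may discard items by giving them the constant value zero.

\paragraph{Too many items.}
With fewer than $a$ bidders, there may be no competition at all.

\begin{lemma}\label{lem:arb}
$\Comp_\M(n)\ge a-n$.
\end{lemma}
\begin{proof}
Let $X$ maximize $\lambda=|X|/r(X)$, so that $\lambda>a-1$. Give the items of $X$ value $1$ and discard the others. For $Y\subseteq X$ we have $|X\setminus Y|\ge\lambda(r(X)-r(Y))$. By Fact~\ref{fact:edm}, with $N\le a-1$ bidders everyone can receive a basis of $X$. Nobody then imposes an externality, so $\VCG_N=0<\Rev_n$.
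\end{proof}

\paragraph{Large bundles.}
If the bidders can absorb many items each, the seller can price bundles as in \cite{FFR}. We prove the following in Appendix~\ref{app:lower}.

\begin{lemma}\label{lem:bundle}
If some set of $m'>2048n$ items is a union of at most $n$ independent sets, then $\Comp_\M(n)\ge\frac n{32}\ln\frac{m'}{2048n}-n$.
\end{lemma}

\paragraph{Lotteries.}
We turn to Theorem~\ref{thm:lottery}. Let $\eta>0$ be a small absolute constant, and set
\[
C=\sqrt{n/m},\qquad Q=\eta/\sqrt{nm},\qquad y=2\eta C .
\]
Thus $nQ=\eta C$, $mQ=\eta/C$, and $nmQ^2=\eta^2$. We choose $K_0$ after $\eta$, so $C$ and $y$ are as large as we like. Every item has the distribution
\[
v(q)=\begin{cases}C+Q/q&\text{if }q\le Q,\\ (C+1)Q/q&\text{if }q>Q.\end{cases}
\]
Its revenue curve $Q+C\min\{q,Q\}$ is concave. Since $v(q)\le C+Q/q$, Lemma~\ref{lem:basic} and \eqref{eq:second} give
\begin{equation}\label{eq:vcgub}
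\VCG_N\le m(C+NQ).
\end{equation}

The \emph{base mechanism} visits the bidders in order and lets each choose at most one option.
\begin{itemize}
\item Each of the first $\lfloor n/2\rfloor$ bidders, called \emph{early}, may buy an available item at price $C+y$. She may instead buy a fair lottery between any two available items at price $C+2$. The lottery is resolved at once, and the other item stays available.
\item Each remaining bidder, called \emph{late}, may buy an available item at price $C+1$.
\end{itemize}
Let $s_i$ be the number of items available to bidder $i$. Her \emph{markup} $\mu_i$ is her payment minus $C$ if she buys, and zero otherwise. Let $u$ be the number of items left unsold.

The right side of \eqref{eq:vcgub} counts $C$ for each item and $Q$ for each bidder--item pair. Posted prices earn a markup of about $Q$ for each available item, and the lotteries earn a little more. The next lemma recovers $Q$ for each unavailable item as well.

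\begin{lemma}\label{lem:overlay}
$\Rev_n\ge m(C+nQ)-C\,\E[u]+\sum_i\E[\mu_i-Qs_i]$.
\end{lemma}

\begin{lemma}\label{lem:early}
$\sum_{i\text{ early}}\E[\mu_i-Qs_i]\ge\eta^2m/600$.
\end{lemma}

\begin{lemma}\label{lem:late}
$\sum_{i\text{ late}}\E[\mu_i-Qs_i]\ge-\eta m/C$, and $\E[u]\le me^{-\eta C/4}$.
\end{lemma}

The proofs are in Appendix~\ref{app:lower}.

\begin{proof}[Proof of Theorem~\ref{thm:lottery}]
For large $C$, the three lemmas give $\Rev_n\ge m(C+nQ)+\eta^2m/1000$. By \eqref{eq:vcgub}, the inequality $\VCG_{n+c}\ge\Rev_n$ requires $cQ\ge\eta^2/1000$, that is, $c\ge\eta\sqrt{nm}/1000$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $c=\Comp_\M(n)$. We have $c\ge1$, because a reserve price strictly improves the second-price auction for one item with values uniform on $[0,1]$. If $n\ge2K_0$, we can also apply Theorem~\ref{thm:lottery} to $\min\{m,\lfloor n/K_0\rfloor\}$ of the items. Together these give $c=\Omega(\min\{n,\sqrt{nm}\})$ for all $n$. Since $a\le m$, this settles the case $n>m$.

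Now let $n\le m$, so that $n=O(c)$. Lemma~\ref{lem:arb} gives $a\le c+n=O(c)$. Partition the items into $a$ independent sets and keep the $\min\{n,a\}$ largest. They contain $m'\ge m\min\{1,n/a\}$ items, so $n\ln(m/m')\le a$. Moreover $n\ln(m'/n)\le O(c)$. This is immediate if $m'\le2048n$, and follows from Lemma~\ref{lem:bundle} otherwise. Adding the two bounds gives $n\ln(m/n)=O(c)$, and hence $a+A(n,m)=O(c)$.
\end{proof}

\section{Summary}

We showed that the competition complexity of a matroid market is, up to a constant factor, the arboricity plus the competition complexity of the additive market. Two questions remain. Our constant is very large, and we do not know whether $k+O(a)$ bidders already suffice in Theorem~\ref{thm:compare}. Also, our upper bound uses equilibrium prices, which need not exist under general downward-closed constraints. We do not know which parameter replaces the arboricity there.

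\begin{thebibliography}{99}
\bibitem{BFL} M.~Babaioff, Y.~Feng, and Z.~Luo. Strengthening Bulow-Klemperer-style results for multi-unit auctions. arXiv:2602.11959, 2026.
\bibitem{BGG} M.~Babaioff, K.~Goldner, and Y.~A. Gonczarowski. Bulow-Klemperer-style results for welfare maximization in two-sided markets. In \emph{SODA}, 2020.
\bibitem{BCFLW} H.~Beyhaghi, L.~Cai, Y.~Feng, Y.~Li, and S.~M. Weinberg. Competition complexity in multi-item auctions: Beyond VCG and regularity. In \emph{EC}, 2025.
\bibitem{BW} H.~Beyhaghi and S.~M. Weinberg. Optimal (and benchmark-optimal) competition complexity for additive buyers over independent items. In \emph{STOC}, 2019.
\bibitem{BK} J.~Bulow and P.~Klemperer. Auctions versus negotiations. \emph{American Economic Review}, 86(1), 1996.
\bibitem{CLMZ} Y.~Cai, C.~Liaw, A.~Mehta, and M.~Zhao. The power of two-sided recruitment in two-sided markets. In \emph{STOC}, 2024. Preprint on arXiv, 2023.
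\bibitem{CMS} S.~Chawla, D.~Malec, and B.~Sivan. The power of randomness in Bayesian optimal mechanism design. \emph{Games and Economic Behavior}, 91, 2015.
\bibitem{CVZ} C.~Chekuri, J.~Vondr\'ak, and R.~Zenklusen. Submodular function maximization via the multilinear relaxation and contention resolution schemes. \emph{SIAM Journal on Computing}, 43(6), 2014.
\bibitem{DRWX} M.~Derakhshan, E.~Ryu, S.~M. Weinberg, and E.~Xue. Settling the competition complexity of additive buyers over independent items. In \emph{EC}, 2024.
\bibitem{EFFTW} A.~Eden, M.~Feldman, O.~Friedler, I.~Talgam-Cohen, and S.~M. Weinberg. The competition complexity of auctions: A Bulow-Klemperer result for multi-dimensional bidders. In \emph{EC}, 2017.
\bibitem{Edm1} J.~Edmonds. Minimum partition of a matroid into independent subsets. \emph{J. Res. Nat. Bur. Standards}, 69B, 1965.
\bibitem{Edm2} J.~Edmonds. Lehman's switching game and a theorem of Tutte and Nash-Williams. \emph{J. Res. Nat. Bur. Standards}, 69B, 1965.
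\bibitem{FFR} M.~Feldman, O.~Friedler, and A.~Rubinstein. 99\% revenue via enhanced competition. In \emph{EC}, 2018.
\bibitem{GS} F.~Gul and E.~Stacchetti. Walrasian equilibrium with gross substitutes. \emph{Journal of Economic Theory}, 87(1), 1999.
\bibitem{Hartline} J.~Hartline. Revenue non-monotonicity in matching markets. arXiv:2602.20439, 2026.
\bibitem{Huang} Y.~Huang. A Bulow--Klemperer theorem for bundling and improved approximation bounds for simple auctions. arXiv:2610.24973, 2026.
\bibitem{KC} A.~S. Kelso and V.~P. Crawford. Job matching, coalition formation, and gross substitutes. \emph{Econometrica}, 50(6), 1982.
\bibitem{LLN} B.~Lehmann, D.~Lehmann, and N.~Nisan. Combinatorial auctions with decreasing marginal utilities. \emph{Games and Economic Behavior}, 55(2), 2006.
\bibitem{RTY} T.~Roughgarden, I.~Talgam-Cohen, and Q.~Yan. Supply-limiting mechanisms. In \emph{EC}, 2012.
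\bibitem{Tha} J.~Thanassoulis. Haggling over substitutes. \emph{Journal of Economic Theory}, 117(2), 2004.
\end{thebibliography}

\appendix

\section{Basic Facts and Claims}\label{app:basic}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
Take a mechanism for constrained bidders. Replace each allocated set by its best independent subset under the reported values, and offer the result to additive bidders. A truthful bidder has the same utility as before, and a misreporting bidder has at most her previous utility. This proves the first inequality.

For the second, take an equilibrium $(p,(T_i))$ of the original market. Suppose that $p_j$ exceeds the second-highest value for $j$, taken to be zero if $N=1$. Then $j$ is held by its highest bidder. Lower $p_j$ to the second-highest value. The owner's set remains optimal, and $j$ still has nonpositive weight for everyone else, so we still have an equilibrium. Do this for every such item.

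Let $u_i$ be the utility of bidder $i$ in this equilibrium. Then $W([m])=p([m])+\sum_iu_i$ and $W_{-i}([m])\le p([m])+\sum_{i'\ne i}u_{i'}$. Hence $W([m])-W_{-i}([m])\ge u_i$, and the VCG revenue is at most $p([m])$. This is at most the sum of the second-highest values.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:null}]
Order the items so that $x_1\ge\dots\ge x_m$, and set $x_{m+1}=0$. Let $b_j=\Pr[j\in\spn(X\cap[j-1])]$. By independence, $\E[|X|-r(X)]=\sum_jx_jb_j$. For every $l$, Fact~\ref{fact:edm} gives
\[
\sum_{j\le l}b_j\le\E\,|\spn(X\cap[l])|\le a\,\E\,|X\cap[l]|=a\sum_{j\le l}x_j .
\]
Multiply by $x_l-x_{l+1}\ge0$ and sum over $l$.
\end{proof}

\section{Missing Proofs from Section~\ref{sec:upper}}\label{app:upper}

\subsection{Proof of Lemma~\ref{lem:double}}

Let $J$ be the set of copies that are not held by a bidder outside $G$. Restricting the equilibrium to $G$ and $J$ gives an equilibrium of that smaller market. If $u_i$ denotes the equilibrium utility of $i$, then for every $S\subseteq J$,
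\[
W_G(J)=p(J)+\sum_{i\in G}u_i
\qquad\text{and}\qquad
W_G(J\setminus S)\le p(J\setminus S)+\sum_{i\in G}u_i .
\]
So $W_G(J)-W_G(J\setminus S)\ge p(S)$.

The copies outside $J$ belong to a single bidder, who holds at most one copy of each item. Hence $J$ contains a copy of every item. Choose one of each, and identify this set with $[m]$. For $S\subseteq[m]$, submodularity gives
\[
W_G([m])-W_G([m]\setminus S)\ge W_G(J)-W_G(J\setminus S)\ge p(S)\ge\hat p(S).
\]

Taking $G$ to be everyone but $i$ shows that bidder $i$ pays at least $\hat p(S_i)$ in VCG. Now take $G$ to be everyone and $S$ to be the items that VCG leaves unsold. The left side is zero, so $\hat p(S)=0$. Summing gives the revenue bound. \qed

\subsection{Proof of Lemma~\ref{lem:capture}}

Given $Y_1,\dots,Y_N$, let $\Phi_i=\spn(H_i\cup Y_i)$. Call an item \emph{crowded} if it lies in more than $N/4$ of the sets $\Phi_i$. We count the crowded items and the remaining captured items separately.

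\paragraph{Crowded items.}
For $i\ne i'$ let $\nu_{ii'}=|H_i|+|H_{i'}|-r(H_i\cup H_{i'})\ge0$. By Fact~\ref{fact:edm} and submodularity of the rank,
\[
|\Phi_i\cap\Phi_{i'}|\le a\big(r(\Phi_i)+r(\Phi_{i'})-r(\Phi_i\cup\Phi_{i'})\big)\le a\big(\nu_{ii'}+|Y_i|+|Y_{i'}|\big).
\]
A crowded item lies in $\Phi_i\cap\Phi_{i'}$ for at least $\frac N4(\frac N4-1)\ge N^2/32$ ordered pairs. Set $Z_1=\frac{32a}{N^2}\sum_{i\ne i'}\nu_{ii'}$. The number of crowded items is then at most
\begin{equation}\label{eq:crowded}
Z_1+\frac{64a}N\sum_i|Y_i|\le Z_1+\frac1{24}\sum_i|Y_i| .
\end{equation}
The set $X=H_i\cup H_{i'}$ contains each item $j$ independently with probability at most $2h_j$, and $\nu_{ii'}=|H_i\cap H_{i'}|+|X|-r(X)$. Claim~\ref{claim:null} gives $\E[\nu_{ii'}]\le(1+4a)\sum_jh_j^2$. Therefore $\E[Z_1]\le160a^2\sum_jh_j^2$.

\paragraph{The remaining captured items.}
For $U\subseteq[m]$ define
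\[
g(U)=\sum_i\Big(r\big(H_i\cup(U\cap L_i)\big)-r(H_i)\Big).
\]
Call $U$ \emph{sparse} if each $j\in U$ lies in at most $N/4$ of the sets $\spn(H_i\cup(U\cap L_i))$. Let
\[
Z_2=\max_{U\text{ sparse}}\big(|U|-g(U)/24\big).
\]
This depends only on the buckets. It is nonnegative because the empty set is sparse.

Let $U$ be the set of captured items that are not crowded. Then $H_i\cup(U\cap L_i)\subseteq\Phi_i$ for every $i$. So $U$ is sparse and $g(U)\le\sum_i|Y_i|$, which gives
\begin{equation}\label{eq:sparse}
|U|\le Z_2+\frac1{24}\sum_i|Y_i| .
\end{equation}

It remains to bound $\E[Z_2]$. Condition on $H_1,\dots,H_N$ and fix any set $U$. Reveal the buckets of the items of $U$ one item at a time. When $j$ is reached, let $U'$ be the items already revealed. Call bidder $i$ \emph{free} if $j\notin\spn(H_i\cup(U'\cap L_i))$. Let $f_j$ be the number of free bidders, and let $\xi_j$ be the number of them for whom $j$ is warm. Then $g(U)=\sum_{j\in U}\xi_j$. If $U$ is sparse, then $f_j\ge3N/4$ and $\xi_j\le N/4$ for every $j\in U$.

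Item $j$ is not hot for a free bidder. So, given the past, $\xi_j$ is binomial with $f=f_j$ trials and success probability $1-z$, where $z=z_j$. If $f\ge3N/4$ and $l\le N/4$, then $z^{f-l}\le z^{N/4}(\sqrt z)^{f-l}$. Hence, when $f\ge3N/4$,
\begin{align*}
\E\big[2^{-\xi_j}\ind{\xi_j\le N/4}\mid\text{past}\big]
&=\sum_{l\le N/4}\binom fl\Big(\frac{1-z}2\Big)^lz^{f-l}\\
&\le z^{N/4}\Big(\frac{1-z}2+\sqrt z\Big)^f\le z^{N/4}.
\end{align*}
The last step uses $\sqrt z\le(1+z)/2$. Taking conditional expectations successively gives
\[
\E\big[2^{-g(U)}\ind{U\text{ is sparse}}\big]\le\prod_{j\in U}z_j^{N/4}.
\]
By Jensen's inequality and a sum over all $U$,
\[
2^{24\E[Z_2]}\le\E\big[2^{24Z_2}\big]\le\sum_U2^{24|U|}\prod_{j\in U}z_j^{N/4}=\prod_j\big(1+2^{24}z_j^{N/4}\big).
\]
Since $24\ln2>16$, taking logarithms yields $\E[Z_2]\le2^{20}\sum_jz_j^{N/4}$. The lemma follows from \eqref{eq:crowded} and \eqref{eq:sparse} with $Z=Z_1+Z_2$. \qed

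\subsection{Proof of Lemma~\ref{lem:unit}}

We omit the index $j$ and write $q_0=\eps/k$. Take a supporting line of the revenue curve at $q_0$, and write its slope as $\theta-\Delta$. Its value at zero is $q_0\Delta$, so $\Delta\ge0$. The curve lies below this line, which means that
\begin{equation}\label{eq:tangent}
v(q)\le\theta-\Delta+\Delta q_0/q\qquad\text{for all }q .
\end{equation}
By \eqref{eq:second}, we obtain $\E[V]\le\theta-(1-\eps)\Delta$ and $\E[(V-\theta)^+]\le\eps\Delta$. Therefore
\begin{equation}\label{eq:gain}
\Delta\le2\Gamma
\qquad\text{and}\qquad
\E[(\theta-V)^+]\le\Gamma+\eps\Delta\le2\Gamma .
\end{equation}

Inequality \eqref{eq:tangent} also gives $h(t)\le q_0\Delta/(\Delta+t)$. Since $a\le k$,
\[
a^2\int_0^\infty h(t)^2dt\le a^2q_0^2\Delta\le2\eps^2\Gamma .
\]

For the second bound, let $\ell(t)=\Pr[v\ge\theta-t]\ge q_0$, so that $z=(1-\ell)/(1-h)$. If $t>\eps\Delta$, then $h\le q_0/(1+\eps)\le\ell/(1+\eps)$. Bernoulli's inequality gives $1-h\ge(1-\ell)^{1/(1+\eps)}$, and so $z\le(1-\ell)^{\eps/2}$. As $\eps N/8\ge2k/\eps^2\ge k/\eps^2+k$, for these $t$ we have
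\[
z(t)^{N/4}\le(1-q_0)^{k/\eps^2}(1-\ell(t))^k\le e^{-1/\eps}\Pr[V<\theta-t]\le\eps\Pr[V<\theta-t].
\]
For $t\le\eps\Delta$ we use $z\le1$. By \eqref{eq:gain},
\[
\int_0^\infty z(t)^{N/4}dt\le\eps\Delta+\eps\,\E[(\theta-V)^+]\le4\eps\Gamma ,
\]
as required. \qed

\subsection{Proof of Lemma~\ref{lem:idle}}

Fix an item $j$. Without looking at the values for $j$, choose an equilibrium of the doubled market on $[m]\setminus\{j\}$. Let $B$ be the bidders who hold something in it. Since $|B|\le2m$, we can let $I$ be the first $k$ bidders outside $B$. Let $V_j$ be the second-highest value for $j$ within $I$. The set $I$ is independent of the values for $j$, so $\sum_j\E[V_j]=\SPA_k$.

Let $G$ omit at most one bidder. A bidder outside $B$ demands the empty set, so she values each item $l\ne j$ at most $\hat p_l$. Giving a set $S\subseteq[m]\setminus\{j\}$ to such bidders therefore yields at most $\hat p(S)$. By Lemma~\ref{lem:double}, it costs the group $G\cap B$ at least $\hat p(S)$. So some optimal allocation of $[m]\setminus\{j\}$ to $G$ uses only $G\cap B$. Adding $j$ for the best bidder in $I\cap G$ gives
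\[
W_G([m])-W_G([m]\setminus\{j\})\ge V_j .
\]
By submodularity of $W_{-i}$, bidder $i$ pays at least $\sum_{j\in S_i}V_j$ in VCG. If VCG leaves $j$ unsold, taking $G$ to be everyone shows that $V_j=0$. Hence the revenue is at least $\sum_jV_j$. \qed

\section{Missing Proofs from Section~\ref{sec:lower}}\label{app:lower}

\subsection{Proof of Lemma~\ref{lem:bundle}}

Give the $m'$ items the equal-revenue distribution and discard the others. By Lemma~\ref{lem:basic} and \eqref{eq:second}, $\VCG_N\le m'N$.

Let $\Lambda=\ln\frac{m'}{2048n}$ and $s=\lfloor m'/(2n)\rfloor$. Visit the bidders in order, and offer each any set of at most $s$ remaining items for a total price of $m'\Lambda/16$. At least $m'/2$ items always remain. Fix a bidder and the remaining items, and let $X_t$ be those that she values above $t$. By the greedy algorithm, her best choice is worth
\[
\int_0^\infty\min\{s,r(X_t)\}\,dt .
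\]

Let $t\in[32n,m'/64]$ and $\lambda=\E|X_t|\ge m'/(2t)\ge32$. Chebyshev's inequality gives $\Pr[|X_t|<\lambda/2]\le1/8$. These items have arboricity at most $n$, so Claim~\ref{claim:null} gives $\E[|X_t|-r(X_t)]\le n\lambda/t\le\lambda/32$. Hence $|X_t|-r(X_t)>\lambda/4$ with probability at most $1/8$.

Call $t$ \emph{good} if $r(X_t)\ge m'/(8t)$. We have shown that each $t$ in the interval is good with probability at least $3/4$. Also $m'/(8t)\le s$ on the interval, whose measure under $dt/t$ is $\Lambda$. By Markov's inequality, the good $t$ have measure at least $\Lambda/2$ with probability at least $1/2$. In that case her best choice is worth at least $m'\Lambda/16$, and she buys.

Thus $\Rev_n\ge nm'\Lambda/32$, and matching it requires $N\ge n\Lambda/32$. \qed

\subsection{Proof of Lemma~\ref{lem:overlay}}

Fix a large price $P$. Simulate the base mechanism on the reports, and let $B_i$ be the set of items available to bidder $i$ in the simulation. If another bidder reports any value of at least $P$, bidder $i$ receives nothing and pays nothing. Otherwise she receives her best option from her base menu, extended by the option to buy one item outside $B_i$ at price $P$. Ties favor her base choice, and her lottery uses the same coin as in the simulation.

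Her menu does not depend on her own report or her own coin. So the mechanism is truthful in dominant strategies and individually rational, in expectation over the coins. If no report reaches $P$, the outcome is that of the base mechanism. Otherwise at most one bidder receives anything. So the outcome is always feasible.

Let $P\to\infty$. The revenue from profiles with all values below $P$ tends to the base revenue, which is $C(m-\E[u])+\sum_i\E[\mu_i]$.

Next consider the event that $j\notin B_i$, that $v_{ij}>P+\sqrt P$, and that all the other $nm-1$ values are at most $\sqrt P$. On this event $i$ buys $j$ at price $P$. These events are disjoint. The value $v_{ij}$ is independent of the other two conditions, and $P\cdot\Pr[v_{ij}>P+\sqrt P]\to Q$. So in the limit these events add $Q\sum_{i,j}\Pr[j\notin B_i]=Q\sum_i(m-\E[s_i])$. Adding the two contributions proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:early}}

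All implied constants below are absolute, and we ignore ties, which have probability zero. Fix an early bidder $i$ and write $w_j=v_{ij}-C$. Then $\Pr[w_j>t]=Q/t$ for $t\ge1$. Call item $j$ \emph{high} if $w_j\ge1$, and \emph{relevant} if $w_j\ge-y$. An item is high with probability $Q$. For $C\ge1/\eta$, it is relevant with probability
\[
\sigma=\frac{(C+1)Q}{C-y}=(1+O(\eta))Q .
\]

Her chosen option involves only relevant items. This is clear for a single item. If she chooses the lottery on $\{j,l\}$, then $(w_j+w_l)/2-2\ge\max\{0,w_j-y\}$. Hence $w_l\ge\max\{4-w_j,\ 4+w_j-2y\}\ge4-y$, and the same holds for $w_j$.

\paragraph{Two items.}
Let $\mu_{jl}$ be her markup if only $j$ and $l$ were available, and let
\[
d_{jl}=\mu_{jl}-y\ind{w_j>y}-y\ind{w_l>y}.
\]
Then $|d_{jl}|\le2y$, and $d_{jl}=0$ unless both items are relevant.

If $l$ is relevant but not high, then $d_{jl}\ge-y\ind{w_j>y}$. This case and its mirror image contribute at least $-2(\sigma-Q)Q=-O(\eta)Q^2$ to $\E[d_{jl}]$.

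Now condition on both items being high. Then $w_j$ and $w_l$ are independent equal-revenue variables, and the two subtracted terms have total expectation $2$. With probability $5/9$ one of the two variables exceeds $3$. The lottery then has positive utility, so her markup is at least $2$. If moreover $|w_j-w_l|>2y$, she prefers the better item to the lottery, and her markup is $y$. Since $\Pr[w_j-w_l>2y]=\E[1/(2y+w_l)]$, her conditional expected markup is at least
\[
\frac{10}9+2(y-2)\,\E\Big[\frac1{2y+w_l}\Big].
\]
By bounded convergence this tends to $19/9$ as $y\to\infty$. So, for $\eta$ small and then $C$ large,
\begin{equation}\label{eq:pair}
\E[d_{jl}]\ge Q^2/10 .
\end{equation}

\paragraph{Many items.}
Condition on the available set $B_i$, which is independent of her values. Let $\mu^0=y\sum_{j\in B_i}\ind{w_j>y}$, so that $\E[\mu^0]=Qs_i$. Let $b$ be the number of relevant items in $B_i$.

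If $b\le2$, then $\mu_i-\mu^0=\sum_{\{j,l\}\subseteq B_i}d_{jl}$. If $b\ge3$, the two sides differ by at most $yb+2y\binom b2=yb^2\le9y\binom b3$. We have $\E\binom b3\le(m\sigma)^3/6$ and $ymQ=2\eta^2$. So \eqref{eq:pair} gives
\[
\E[\mu_i-Qs_i\mid B_i]\ge\binom{s_i}2\frac{Q^2}{10}-O(\eta^2)\,m^2Q^2 .
\]

An early bidder receives item $j$ only if $w_j>y$, or if $j$ and another item are both relevant to her. This has probability at most $Q/y+m\sigma^2=(1/2+O(\eta^2))/n$. So each item is sold to an early bidder with probability at most $1/4+O(\eta^2)\le1/3$. Each pair of items is therefore available to $i$ with probability at least $1/3$, and $\E\binom{s_i}2\ge\frac13\binom m2\ge m^2/12$.

For small $\eta$ we conclude that $\E[\mu_i-Qs_i]\ge m^2Q^2/200$. There are at least $n/3$ early bidders, and $nm^2Q^2=\eta^2m$. \qed

\subsection{Proof of Lemma~\ref{lem:late}}

A late bidder has markup $1$ if some available item is high for her, and markup $0$ otherwise. So
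\[
\E[\mu_i\mid s_i]=1-(1-Q)^{s_i}\ge Qs_i(1-mQ/2).
\]
As $mQ\le1$, this gives $\E[Qs_i-\mu_i]\le mQ\,\E[\mu_i]$. At most $m$ items are sold, so the late markups sum to at most $m$. The first bound follows from $mQ=\eta/C$.

A late bidder buys an available item whenever it is her only high item. This has probability $Q(1-Q)^{m-1}\ge Q/2$. There are at least $n/2$ late bidders, so each item stays unsold with probability at most $e^{-nQ/4}=e^{-\eta C/4}$. \qed

\end{document}
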